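\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\LL}{\mathfrak L}
\newcommand{\NN}{\mathcal N}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ph}{{}_2\phi_1}

\title[Bilateral inversion and the $q$--$zw$ measures]
{Bilateral inversion on a two-sided $\boldsymbol q$-lattice\\
and the $\boldsymbol q$--$\boldsymbol{zw}$ measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [J.\ Funct.\ Anal.\ \textbf{270} (2016), 375--418], Gorin and Olshanski
constructed the $q$--$zw$ measures $M^{\alpha,\beta,\gamma,\delta}$.
These determinantal point processes $q$-deform the spectral measures of
harmonic analysis on $U(\infty)$. Cuenca, Gorin and Olshanski conjectured
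that their correlation kernel is an orthogonal projection. We prove this for
all admissible parameters. From a six-parameter bilateral summation we read
off two infinite non-triangular matrices which are inverse on one side only.
Their product in the other order is the kernel. The resulting orthonormal
basis is used to prove number rigidity, to find the conditional and Palm
measures, and to classify the $q$--$zw$ measures: two of them are equivalent
if they share the unordered pair $\{\gamma,\delta\}$, and are mutually
singular otherwise.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

In \cite{GO}, Gorin and Olshanski obtained the following family of point
processes (we quote the corrected formulae of \cite[Sec.~2]{CGO}):

Let $0<q<1$, $\zeta_-<0<\zeta_+$ and
$\LL=\zeta_-q^{\mathbb Z}\cup\zeta_+q^{\mathbb Z}$. For each admissible
quadruple $(\alpha,\beta,\gamma,\delta)$ there is a probability measure
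$M=M^{\alpha,\beta,\gamma,\delta}$ on the subsets $X$ of $\LL$ such that
$M(\{x_1,\dots,x_n\}\subset X)=\det K(x_i,x_j)$ for distinct $x_i$. Here
\begin{subequations}\label{kernel}
\begin{equation}\label{K}
K(x,y)=\mathfrak C\,\frac{\mathfrak F_1(x)\mathfrak F_0(y)
-\mathfrak F_0(x)\mathfrak F_1(y)}{x-y},
\end{equation}
with l'H\^opital's rule on the diagonal, and, writing
$A=\alpha\beta/\gamma\delta$,
\begin{gather}
\mathfrak F_r(x)=\sqrt{w(x)}\,(-x)^{1-r}
\frac{(\beta q^{r-1}/\gamma,q^r/\delta x)_\infty}{(Aq^{2r-2})_\infty}\,
\ph\Big(\frac{\alpha q^{r-1}}\delta,\frac q{\beta x};
\frac{q^r}{\delta x};\frac{\beta q^{r-1}}\gamma\Big),\label{Fr}\\
w(x)=|x|\,\frac{(\alpha x,\beta x)_\infty}{\theta(\gamma x,\delta x)},\\
\mathfrak C=\frac{\theta(\gamma\zeta_-,\gamma\zeta_+,\delta\zeta_-,
\delta\zeta_+)\,(A,A/q)_\infty}
{\zeta_+\,\theta(\zeta_-/\zeta_+,\gamma\delta\zeta_-\zeta_+)\,
(q,q,\alpha/\gamma,\alpha/\delta,\beta/\gamma,\beta/\delta)_\infty}.
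\end{gather}
\end{subequations}
(See Section~\ref{secpre} for the symbols and for admissibility.)

These are the {\em $q$--$zw$ measures}, and $K$ is the {\em basic
hypergeometric kernel}. They deform the $zw$ measures, which govern harmonic
analysis on the infinite-dimensional unitary group \cite{BO}. Cuenca, Gorin
and Olshanski \cite{CGO} proved that $M$ has no atoms and that near the
origin it approaches a stationary process. They also proved that the kernel
of this limit, the elliptic tail kernel, is an orthogonal projection. On the
basis of computer experiments they conjectured in \cite[Sec.~1.3.3]{CGO} that
$K$ itself is an orthogonal projection on $\ell^2(\LL)$. They suggested, with
reference to \cite[Rem.~5.8]{GO}, expressing $K$ through an orthogonal basis
of its range. The kernel was constructed as a pointwise limit of finite-rank
projections, but such a limit need not be a projection. We know of no earlier
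proof of the conjecture.

Our method comes from Schlosser's papers \cite{S1,S2}. There the parameters
of a bilateral summation are specialized so that its product side acquires
factors such as $(q^{1+n-l},q^{1+l-n})_\infty$. The summation then becomes an
orthogonality relation for two infinite matrices which are not triangular.
Such matrices may be inverse on one side only. An example appears in
\cite[Thm.~3.5 and Rem.~3.6]{S2}, where the product in the reverse order was
left unevaluated. This reverse product is always formally idempotent, and we
show that $K$ arises in exactly this way. The conjecture follows, together
with an explicit orthonormal basis (Theorem~\ref{proj}). Related
orthogonality relations on $\LL$, for a different weight, were found by
Groenevelt \cite{Gr} by spectral analysis.

The basis is exponentially localized, and this has three consequences.
First, $M$ is number rigid, with explicit conditional measures. Second, its
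reduced Palm measures are $q$--$zw$ measures with shifted parameters, times
explicit densities. Third, $M^{\alpha,\beta,\gamma,\delta}$ and
$M^{\alpha',\beta',\gamma',\delta'}$ are equivalent if
$\{\gamma,\delta\}=\{\gamma',\delta'\}$ and are mutually singular otherwise.
The last statement should be compared with Gorin's theorem \cite{Go} that at
$q=1$ the underlying representations are pairwise disjoint. For $q<1$, two of
the four parameters do not affect the measure class. Results like the first
two were obtained for other kernels by Olshanski \cite{Ol}, Bufetov
\cite{Bu1,Bu2}, and Bufetov and Olshanski \cite{BuO}, and these served as our
models.

Section~\ref{secpre} collects the classical identities and the facts on
determinantal measures that we use. In Section~\ref{secmi} we prove the
bilateral summation, extract the matrix inverse and evaluate the reverse
product. Section~\ref{secproj} contains the projection theorem, and
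Section~\ref{secapp} its applications. In the Appendix we exhibit null
vectors which show that the inversion cannot be used in the opposite
direction.

\section{Preliminaries}\label{secpre}

\subsection{Basic hypergeometric series}

Following \cite{GR}, we write
\begin{gather*}
(a)_\infty=\prod_{j\ge0}(1-aq^j),\qquad
(a)_k=\frac{(a)_\infty}{(aq^k)_\infty},\qquad
\theta(z)=(z,q/z)_\infty,\\
\ph(a,b;c;z)=\sum_{k\ge0}\frac{(a,b)_k}{(q,c)_k}z^k .
\end{gather*}
Several arguments in $(\cdot)_k$ or $\theta$ denote a product, and $a/bc$
means $a/(bc)$. For $k\in\mathbb Z$,
\begin{equation}\label{qp}
\theta(zq^{-k})=(-z)^kq^{-\binom{k+1}2}\theta(z).
\end{equation}
We write $U\asymp V$ if $U/V$ lies between two positive constants. For fixed
non-zero $z\notin q^{\mathbb Z}$ and $d\in\mathbb Z$, \eqref{qp} gives
\begin{equation}\label{size}
|\theta(zq^d)|\asymp q^{-\binom d2}|z|^{-d},\qquad
|(zq^d)_\infty|\asymp
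\begin{cases}1,&d\ge0,\\ q^{-\binom d2}|z|^{-d},&d\le0.\end{cases}
\end{equation}
The upper bounds also hold for $z\in q^{\mathbb Z}$.

We need three summations \cite[(II.8), (II.5), (2.3.4)]{GR},
\begin{gather}
\ph(a,b;c;c/ab)=\frac{(c/a,c/b)_\infty}{(c,c/ab)_\infty},
\qquad|c/ab|<1,\label{gauss}\\
\sum_{j\ge0}\frac{(a)_j}{(q,c)_j}\,q^{\binom j2}(-c/a)^j
=\frac{(c/a)_\infty}{(c)_\infty},\label{1phi1}\\
\sum_{j=0}^m\frac{(-1)^jq^{\binom j2}(1-aq^{2j})}
{(q)_j\,(q)_{m-j}\,(aq^j)_{m+1}}=\delta_{m0},\label{4phi3}
\end{gather}
and the transformations of Heine and Jackson \cite[(III.2), (III.4)]{GR},
\begin{align}
\ph(a,b;c;z)&=\frac{(c/b,bz)_\infty}{(c,z)_\infty}\,
\ph(abz/c,b;bz;c/b)\label{heine}\\
&=\frac1{(z)_\infty}\sum_{j\ge0}\frac{(a,c/b)_j}{(q,c)_j}\,
q^{\binom j2}(-bz)^j(azq^j)_\infty.\label{jackson}
\end{align}
The bilateral input is the following evaluation of a sum of two ${}_2\psi_2$
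series (cf.\ \cite[Ex.~5.10]{GR} and \cite{Gr}).

\begin{Proposition}[({\sc Bailey}) A summation over $\LL$]\label{bailey}
Let $\alpha,\beta,a,c$ be non-zero, $a\zeta_\pm,c\zeta_\pm\notin
q^{\mathbb Z}$, and $|\alpha\beta|<|qac|$. Then
\begin{multline}\label{S}
S(a,c):=\sum_{x\in\LL}|x|\,\frac{(\alpha x,\beta x)_\infty}{(ax,cx)_\infty}\\
=\zeta_+\frac{(q,\alpha/a,\beta/a,\alpha/c,\beta/c)_\infty\,
\theta(\zeta_-/\zeta_+,ac\zeta_-\zeta_+)}
{(\alpha\beta/qac)_\infty\,\theta(a\zeta_-,a\zeta_+,c\zeta_-,c\zeta_+)}.
\end{multline}
\end{Proposition}

For $\alpha\beta/ab\notin q^{\mathbb Z_{\le0}}$ define
\begin{align}
\varphi(x;a,b)&=(q/\alpha x)_\infty\,
\ph(\alpha/a,\alpha/b;\alpha\beta/ab;q/\alpha x)\label{phi1}\\
&=\sum_{j\ge0}\frac{(\alpha/a,\beta/a)_j}{(q,\alpha\beta/ab)_j}\,
q^{\binom j2}(-q/bx)^j(q^{j+1}/ax)_\infty.\label{phi2}
\end{align}
The two forms agree by \eqref{jackson}. The first shows that $\varphi$ is
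symmetric in $a,b$. The second shows that it is symmetric in $\alpha,\beta$
and entire in $1/x$. By \eqref{qp},
\begin{equation}\label{flip}
(-x)^{-j}(q^{j+1}/ax)_\infty
=a^jq^{-\binom{j+1}2}\frac{\theta(ax)}{(aq^{-j}x)_\infty},
\end{equation}
so that
\begin{equation}\label{phi3}
\frac{\varphi(x;a,b)}{\theta(ax)}
=\sum_{j\ge0}\frac{(\alpha/a,\beta/a)_j}{(q,\alpha\beta/ab)_j}\,
\frac{(a/b)^j}{(aq^{-j}x)_\infty}.
\end{equation}

\subsection{The $q$--$zw$ measures}\label{seczw}

A pair $(\gamma,\delta)$ is {\em admissible} if either
$\delta=\bar\gamma\notin\mathbb R$, or $\gamma$ and $\delta$ lie in the same
open interval between consecutive points of $\zeta_+^{-1}q^{\mathbb Z}$ or of
$\zeta_-^{-1}q^{\mathbb Z}$. A quadruple is admissible if $(\alpha,\beta)$
and $(\gamma,\delta)$ are admissible and $\alpha\beta<q^2\gamma\delta$. In
that case $w>0$ on $\LL$, and
\begin{equation}\label{adm}
\gamma\delta>0,\qquad q<|\gamma/\delta|<q^{-1},\qquad 0<A<q^2.
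\end{equation}
None of $\alpha/\gamma,\alpha/\delta,\beta/\gamma,\beta/\delta$ lies in
$q^{\mathbb Z_{\le0}}$, since this would force $A>q^2$.

The {\em level} of $x=\zeta q^m$, where $\zeta\in\{\zeta_-,\zeta_+\}$, is
$\lev x=m$. By \eqref{size},
\begin{equation}\label{wsize}
w(\zeta q^m)\asymp
\begin{cases}q^{m^2}(\gamma\delta\zeta^2)^m,&m\ge0,\\
(A/q)^{|m|},&m\le0.\end{cases}
\end{equation}
For $n\ge-1$ put
\begin{equation}\label{pn}
p_n(x)=(-x)^{-n}\varphi(x;\gamma q^{-n},\delta q^{-n}).
\end{equation}
These functions are real on $\LL$, by the two symmetries of $\varphi$.
Applying \eqref{heine} to \eqref{Fr}, with $b=\alpha q^{r-1}/\delta$, gives
\begin{equation}\label{Fp}
\mathfrak F_r=\sqrt w\,p_{r-1}.
\end{equation}

We use the following standard facts (see \cite{Ly}). An orthogonal projection
$P$ on $\ell^2(\LL)$ is the correlation kernel of a unique probability
measure on $\{0,1\}^\LL$. Entrywise convergence of kernels implies weak
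convergence of the measures. If the range of $P$ has a finite basis
$v_1,\dots,v_N$, then the measure gives the set $\{x_1,\dots,x_N\}$ a mass
proportional to $|\det v_i(x_j)|^2$. Finally, if $\chi$ is real and bounded,
and $P(x,x)$ is summable over its support, then
\begin{equation}\label{var}
\operatorname{Var}\sum_{x\in X}\chi(x)
=\frac12\sum_{x,y\in\LL}(\chi(x)-\chi(y))^2|P(x,y)|^2.
\end{equation}

\section{Bilateral matrix inversions}\label{secmi}

Let $F=(f_{nx})$ and $G=(g_{xl})$ be matrices with $n,l\ge0$ and $x\in\LL$.
We call $F$ a {\em left-inverse} of $G$ if
\begin{equation}\label{orth}
\sum_{x\in\LL}f_{nx}g_{xl}=\delta_{nl}\qquad\text{for all }n,l\ge0.
\end{equation}
Consider the inverse relations
\begin{subequations}\label{inv}
\begin{align}
b_x&=\sum_{l\ge0}g_{xl}a_l,\label{inv1}\\
a_n&=\sum_{x\in\LL}f_{nx}b_x.\label{inv2}
\end{align}
\end{subequations}
If \eqref{orth} holds and the sums may be interchanged, then \eqref{inv1}
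implies \eqref{inv2}. The converse would require $GF$ to be the identity.
We obtain a pair satisfying \eqref{orth} from the following summation, in
which the functions \eqref{phi1} appear in the summand.

\begin{Theorem}[A six-parameter bilateral summation]\label{sum}
Let $\alpha,\beta,a,c$ be as in Proposition~\ref{bailey}. Assume that
$\alpha\beta/ab,\ \alpha\beta/cd\notin q^{\mathbb Z_{\le0}}$, and that
$|qa|<|b|$, $|qc|<|d|$ and $|qac|<|bd|$. Then
\begin{multline}\label{sumgl}
\sum_{x\in\LL}|x|\,\frac{(\alpha x,\beta x)_\infty}{\theta(ax,cx)}\,
\varphi(x;a,b)\,\varphi(x;c,d)\\
=S(a,c)\,\frac{(qa/d,qc/b,\alpha\beta/bd)_\infty}
{(\alpha\beta/ab,\alpha\beta/cd,qac/bd)_\infty},
\end{multline}
and the series converges absolutely.
\end{Theorem}

\begin{proof}
Expand both factors $\varphi$ by \eqref{phi3}, with summation indices $j$ and
$k$. To justify interchanging the three sums, we show that
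\begin{equation}\label{T}
\sum_{x\in\LL}|x|\left|\frac{(\alpha x,\beta x)_\infty}
{(aq^{-j}x,cq^{-k}x)_\infty}\right|=O(q^{\max(j,k)}).
\end{equation}
By symmetry let $j\le k$, and write $x=\zeta q^m$. For $m\ge0$, both
$(\alpha x,\beta x)_\infty$ and $1/(aq^{-j}x)_\infty$ are uniformly bounded,
by \eqref{size}. These terms therefore contribute at most a constant times
$q^k\sum_{i\in\mathbb Z}q^i/|(c\zeta q^i)_\infty|=O(q^k)$. For $m<0$ we have
\[
\left|\frac{(ax)_\infty}{(aq^{-j}x)_\infty}\right|
=\prod_{i=1}^j|1-a\zeta q^{m-i}|^{-1}=O(q^j)
\]
uniformly in $m$, and similarly for $c$. The terms with $j=k=0$ are
$O(|\alpha\beta/qac|^{|m|})$, so the range $m<0$ contributes $O(q^{j+k})$.
This proves \eqref{T}. The hypotheses make
$\sum_{j,k}|a/b|^j|c/d|^kq^{\max(j,k)}$ finite, so the triple sum converges
absolutely.

The sum over $x$ is $S(aq^{-j},cq^{-k})$. Put $s=\alpha\beta/qac$. By
\eqref{S} and \eqref{qp},
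\begin{multline}\label{shift}
(\alpha/a,\beta/a)_j\,(\alpha/c,\beta/c)_k\,S(aq^{-j},cq^{-k})\\
=S(a,c)\,(-1)^{j+k}(c/a)^{j-k}q^{\binom{j+1}2+\binom{k+1}2-jk}(s)_{j+k}.
\end{multline}
Hence the left-hand side of \eqref{sumgl} is $S(a,c)$ times
\[
\sum_{k\ge0}\frac{(s)_k\,q^{\binom{k+1}2}(-a/d)^k}{(q,\alpha\beta/cd)_k}
\sum_{j\ge0}\frac{(sq^k)_j}{(q,\alpha\beta/ab)_j}\,
q^{\binom j2}(-q^{1-k}c/b)^j .
\]
By \eqref{1phi1}, the inner sum is
\[
\frac{(q^{1-k}c/b)_\infty}{(\alpha\beta/ab)_\infty}
=\frac{(qc/b)_\infty}{(\alpha\beta/ab)_\infty}\,
(b/c)_k\,(-c/b)^kq^{-\binom k2}.
\]
The remaining sum over $k$ is $\ph(s,b/c;\alpha\beta/cd;qac/bd)$, which is
evaluated by \eqref{gauss}.
\end{proof}

From now on $(\alpha,\beta,\gamma,\delta)$ is admissible. For $n\ge0$ put
\begin{equation}\label{hn}
h_n=\frac{(\gamma\delta)^nq^{-n^2}}{\mathfrak C}\,
\frac{(A/q,A)_{2n}}{(\alpha/\gamma,\alpha/\delta,\beta/\gamma,\beta/\delta)_n}.
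\end{equation}

\begin{Theorem}[A one-sided matrix inverse]\label{mi}
The matrix $F$ is a left-inverse of $G$, where
\begin{equation}\label{fg}
f_{nx}=p_n(x)/h_n\qquad\text{and}\qquad g_{xl}=w(x)\,p_l(x).
\end{equation}
Moreover, $h_n>0$ and $h_n\asymp(\gamma\delta)^nq^{-n^2}$.
\end{Theorem}

\begin{proof}
In Theorem~\ref{sum} take
\[
a=\gamma q^{-n},\qquad b=\delta q^{-n},\qquad
c=\delta q^{-l},\qquad d=\gamma q^{-l}.
\]
The hypotheses hold by \eqref{adm}. By \eqref{qp}, \eqref{pn} and the
symmetry of $\varphi$, the summand of \eqref{sumgl} becomes
$\gamma^{-n}\delta^{-l}q^{\binom{n+1}2+\binom{l+1}2}w(x)p_n(x)p_l(x)$. The
product side contains
\[
(qa/d,qc/b)_\infty=(q^{1+l-n},q^{1+n-l})_\infty,
\]
which vanishes unless $n=l$. For $n=l$ we obtain
\[
\sum_{x\in\LL}w(x)p_n(x)^2=(\gamma\delta)^nq^{-n(n+1)}
S(\gamma q^{-n},\delta q^{-n})\,\frac{(q)_\infty}{(Aq^{2n})_\infty}.
\]
This equals $h_n$, by \eqref{shift} and
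$\mathfrak C=(A)_\infty/\big((q)_\infty S(\gamma,\delta)\big)$. Thus $h_n$ is
a sum of squares. It is non-zero and of the stated size by \eqref{hn}.
\end{proof}

\begin{Theorem}[The reverse product]\label{rev}
For the matrices \eqref{fg} and all $x,y\in\LL$,
\begin{equation}\label{revgl}
\sum_{n\ge0}g_{xn}f_{ny}=\sqrt{w(x)/w(y)}\;K(x,y).
\end{equation}
\end{Theorem}

\begin{proof}
Comparison of coefficients gives Heine's contiguous relation
\[
\ph(a,b;c;z)-\ph(a,bq;cq;z)=\lambda(a,b,c)\,z\,\ph(aq,bq;cq^2;z),
\]
where $\lambda(a,b,c)=(1-a)(c-b)/(1-c)(1-cq)$. Apply it to the triples
$(a/q,b/q,c/q^2)$, $(b,a/q,c/q)$ and $(a,b,c)$, and call the three values of
$\lambda$ respectively $\lambda_0,\lambda_1,\lambda_2$. Eliminating the two
intermediate series gives
\begin{multline*}
\ph(a/q,b/q;c/q^2;z)=\big(1+(\lambda_0+\lambda_1)z\big)\,\ph(a,b;c;z)\\
-\lambda_1\lambda_2z^2\,\ph(aq,bq;cq^2;z),
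\end{multline*}
with
\[
\lambda_1\lambda_2=\frac{ab\,(1-a)(1-b)(1-c/a)(1-c/b)}
{q\,(1-c/q)(1-c)^2(1-cq)}.
\]
Now let $n\ge0$ and take $a=\alpha q^n/\gamma$, $b=\alpha q^n/\delta$,
$c=Aq^{2n}$ and $z=q/\alpha x$. Then
$\lambda_1\lambda_2z^2=h_n/(h_{n+1}x^2)$ by \eqref{hn}. Multiplying by
$(-x)^{1-n}(z)_\infty$ and using \eqref{phi1}, we find
\begin{equation}\label{rec}
p_{n-1}(x)+\frac{h_n}{h_{n+1}}\,p_{n+1}(x)=-(x+B_n)\,p_n(x),
\end{equation}
with $B_n$ independent of $x$. This holds for large $|x|$, and hence for all
$x\ne0$ by analytic continuation.

The rest is the Christoffel--Darboux argument. Put
\[
W_n(x,y)=\big(p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)\big)/h_n .
\]
By \eqref{rec}, $W_n-W_{n+1}=(x-y)\,p_n(x)p_n(y)/h_n$. By \eqref{phi2},
$p_n(x)=O(|x|^{-n})$ uniformly in $n\ge0$ and locally uniformly in $x\ne0$.
Since $1/h_n=O(q^{n^2}(\gamma\delta)^{-n})$, we have $W_n\to0$. Therefore
\[
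\sum_{n\ge0}\frac{p_n(x)p_n(y)}{h_n}=\frac{W_0(x,y)}{x-y},
\]
with locally uniform convergence on $(\mathbb C\setminus\{0\})^2$. By
continuity this also holds on the diagonal. As $1/h_0=\mathfrak C$, the
result follows from \eqref{K} and \eqref{Fp}.
\end{proof}

\section{The projection property}\label{secproj}

Define $e_n(x)=\sqrt{w(x)/h_n}\;p_n(x)$ for $n\ge0$, and let $H$ be the
closed linear span of these functions in $\ell^2(\LL)$.

\begin{Theorem}[The Cuenca--Gorin--Olshanski conjecture]\label{proj}
For every admissible quadruple, $(e_n)_{n\ge0}$ is an orthonormal basis of
$H$, and
\begin{equation}\label{Ke}
K(x,y)=\sum_{n\ge0}e_n(x)e_n(y).
\end{equation}
Thus $K$ is the orthogonal projection of $\ell^2(\LL)$ onto $H$.
\end{Theorem}

\begin{proof}
The $e_n$ are real. They are orthonormal by Theorem~\ref{mi}, and \eqref{Ke}
is \eqref{revgl} multiplied by $\sqrt{w(y)/w(x)}$.
\end{proof}

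For the applications we need two further properties of this basis. Put
\[
u_k(x)=\sqrt{w(x)}\,(-x)^{-k}(q^{k+1}/\gamma x)_\infty,\qquad
\nu_k=q^{-k^2/2}(\gamma\delta)^{k/2}\qquad(k\ge0).
\]
Then $\sqrt{h_n}\asymp\nu_n$, and \eqref{phi2} reads
\begin{equation}\label{pu}
\sqrt w\,p_n=\sum_{k\ge n}c_{nk}u_k,\qquad
c_{nk}=\frac{(\alpha q^n/\gamma,\beta q^n/\gamma)_{k-n}}{(q,Aq^{2n})_{k-n}}\,
q^{\binom{k+1}2-\binom{n+1}2}\delta^{n-k}.
\end{equation}
Uniformly in $0\le n\le k$ we have
\begin{equation}\label{cb}
|c_{nk}|\,\nu_k=O\big(\nu_n\,|q\gamma/\delta|^{(k-n)/2}\big).
\end{equation}

\begin{Proposition}[Exponential localization]\label{loc}
There is $\kappa\in(0,1)$ such that, uniformly in all variables,
\begin{gather*}
u_k(x)=O(\nu_k\kappa^{|\lev x-k|}),\qquad e_n(x)=O(\kappa^{|\lev x-n|}),\\
K(x,y)=O(\kappa^{|\lev x-\lev y|}).
\end{gather*}
If $\NN_m(X)=\#\{x\in X:\lev x<m\}$, then
\begin{equation}\label{count}
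\sup_{m\ge0}\int(\NN_m-m)^2\,dM<\infty.
\end{equation}
\end{Proposition}

\begin{proof}
Let $x=\zeta q^m$ and $d=m-k$. The factor
$(q^{k+1}/\gamma x)_\infty=\theta(\gamma\zeta q^d)/(\gamma\zeta q^d)_\infty$
is $O(q^{-\binom d2}|\gamma\zeta|^{-d})$ for $d\ge0$, and $O(1)$ for $d\le0$.
Together with \eqref{wsize}, this bounds $|u_k(x)|/\nu_k$ by a constant times
\[
\begin{cases}
|q\delta/\gamma|^{d/2},&m\ge k,\\
q^{d^2/2}(\gamma\delta\zeta^2)^{d/2},&0\le m\le k,\\
(A/q)^{|m|/2}\,q^{k^2/2}(\gamma\delta\zeta^2)^{-k/2},&m\le0.
\end{cases}
\]
By \eqref{adm} we may choose $\kappa<1$ with $\kappa^2$ larger than
$|q\delta/\gamma|$, $|q\gamma/\delta|$ and $A/q$. Each of the three
expressions is then $O(\kappa^{|d|})$. By \eqref{pu} and \eqref{cb},
\[
e_n(x)=O\Big(\sum_{k\ge n}\kappa^{k-n}\kappa^{|m-k|}\Big)
=O\big((1+|m-n|)\,\kappa^{|m-n|}\big).
\]
The linear factor is absorbed by increasing $\kappa$. The bound on $K$
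follows from \eqref{Ke} in the same way.

The mean of $\NN_m$ is $\sum_{n\ge0}\sum_{\lev x<m}e_n(x)^2$. The inner sum
is $1+O(\kappa^{2(m-n)})$ for $n<m$, and $O(\kappa^{2(n-m)})$ for $n\ge m$.
So the mean is $m+O(1)$. By \eqref{var}, the variance is
$\sum_{\lev x<m\le\lev y}K(x,y)^2=O(1)$.
\end{proof}

Let $\Omega_m$ be the compact set of configurations all of whose points have
level at least $m$. By \eqref{count}, $M$ is carried by
$\bigcup_{m\in\mathbb Z}\Omega_m$. If $g\colon\LL\to[0,\infty)$ satisfies
$g(x)=1+O(|x|)$ as $x\to0$, then
\[
\Psi_g(X)=\prod_{x\in X}g(x)
\]
converges uniformly on each $\Omega_m$, and so is continuous there.

\begin{Proposition}[Approximation by finite ensembles]\label{fin}
Let $\mu_N$ be the probability measure on $N$-point subsets of $\LL$ with
masses proportional to
\begin{equation}\label{muN}
\prod_{i=1}^Nw(x_i)\,|(q^N/\gamma x_i)_\infty|^2
\prod_{1\le i<j\le N}(x_i^{-1}-x_j^{-1})^2.
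\end{equation}
Then, for every $m\in\mathbb Z$ and every continuous function $\chi$ on
$\Omega_m$,
\begin{equation}\label{conv}
\lim_{N\to\infty}\int_{\Omega_m}\chi\,d\mu_N=\int_{\Omega_m}\chi\,dM.
\end{equation}
\end{Proposition}

\begin{proof}
We first invert \eqref{pu}, using a form of the classical inversion of Bailey
pairs. For $l\ge k$ put
\[
d_{kl}=\frac{(\alpha q^k/\gamma,\beta q^k/\gamma)_{l-k}}
{(q,Aq^{k+l-1})_{l-k}}\,(-1)^{l-k}
q^{\binom{l-k}2+\binom{l+1}2-\binom{k+1}2}\delta^{k-l}.
\]
The identity $\sum_{l=k}^id_{kl}c_{li}=\delta_{ki}$ is \eqref{4phi3} with
$a=Aq^{2k-1}$ and $m=i-k$. We have $\|u_i\|=O(\nu_i)$ by
Proposition~\ref{loc}, and $|d_{kl}|\,\nu_l=O(\nu_kq^{\binom{l-k}2})$.
Together with \eqref{cb}, this shows that $\sum_{l,i}d_{kl}c_{li}u_i$
converges absolutely in $\ell^2(\LL)$. Hence
\[
u_k=\sum_{l\ge k}d_{kl}\sqrt w\,p_l\in H.
\]
Since \eqref{pu} also converges in $\ell^2(\LL)$, the $u_k$ span a dense
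subspace of $H$.

Let $P_N$ be the orthogonal projection onto the span of $u_0,\dots,u_{N-1}$.
Then $P_N\le K$, and $P_N\to K$ strongly. For $k<N$, the function $u_k$ is
$\sqrt{w(x)}\,(q^N/\gamma x)_\infty$ times
$(-x)^{-k}(q^{k+1}/\gamma x)_{N-1-k}$. The latter factors form a basis of the
polynomials in $1/x$ of degree less than $N$. By the Vandermonde determinant,
$P_N$ is the correlation kernel of $\mu_N$. Thus $\mu_N\to M$ weakly.

Extend $\chi$ continuously to all configurations by ignoring the points of
level less than $m$. For $m'<m$, the indicator of the event that $X$ has no
point with $m'\le\lev x<m$ is continuous. It differs from the indicator of
$\Omega_m$ with probability at most $\sum_{\lev x<m'}K(x,x)$, under $M$ and
under every $\mu_N$. This bound tends to $0$ as $m'\to-\infty$, which proves
\eqref{conv}.
\end{proof}

\begin{Remark}\rm
Two connections with earlier results should be noted.
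\begin{enumerate}
\item If $\delta=\bar\gamma$, then by \eqref{flip} the $\mu_N$ are the
$N$-particle measures from which $M$ was constructed in \cite{GO}. For real
$\gamma\ne\delta$ they are different measures with the same limit.
\item By \cite[Thm.~4.1]{CGO}, the elliptic tail kernel is the limit of
$(\operatorname{sgn}xy)^mK(q^mx,q^my)$ as $m\to\infty$. The bound in
Proposition~\ref{loc} is invariant under this rescaling, so $K^2=K$ passes to
the limit by dominated convergence. This recovers the projection theorem of
\cite{CGO}.
\end{enumerate}
\end{Remark}

\section{Rigidity, Palm measures and measure classes}\label{secapp}

For distinct $x,x'\in\LL$, let $\tau=\tau_{xx'}$ be the transposition of $x$
and $x'$, acting on configurations. Put
$B_{xx'}=\{X:x\in X,\ x'\notin X\}$. For $X\in B_{xx'}\cap\bigcup_m\Omega_m$
define
\begin{equation}\label{R}
R_{xx'}(X)=\frac{w(x')}{w(x)}\prod_{y\in X\setminus\{x\}}
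\Big(\frac{1-y/x'}{1-y/x}\Big)^2\in(0,\infty).
\end{equation}

\begin{Theorem}[Rigidity and conditional measures]\label{rig}
The measure $M$ is quasi-invariant under finite permutations of $\LL$, and
for every Borel function $\chi\ge0$,
\begin{equation}\label{qi}
\int_{B_{x'x}}\chi\,dM=\int_{B_{xx'}}(\chi\circ\tau)\,R_{xx'}\,dM.
\end{equation}
If $\Lambda\subset\LL$ is bounded away from $0$, then $\#(X\cap\Lambda)$ is
almost surely a function of $Y=X\setminus\Lambda$. If $\Lambda$ is finite and
this number is $n$, then the conditional probability of
$X\cap\Lambda=\{x_1,\dots,x_n\}$ given $Y$ is proportional to
\[
\prod_{1\le i<j\le n}(x_i^{-1}-x_j^{-1})^2
\prod_{i=1}^n\Big(w(x_i)\prod_{y\in Y}(1-y/x_i)^2\Big).
\]
\end{Theorem}

\begin{proof}
By \eqref{muN}, the identity \eqref{qi} holds for $\mu_N$ with $R_{xx'}$
multiplied by $|(q^N/\gamma x')_\infty/(q^N/\gamma x)_\infty|^2$. This factor
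tends to $1$, and $R_{xx'}$ is continuous on $B_{xx'}\cap\Omega_m$. So
\eqref{conv} gives \eqref{qi} for functions which are continuous on
$\Omega_m$ and vanish outside it, whenever $m\le\lev x,\lev x'$. The general
case follows.

For rigidity we use the method of Ghosh and Peres \cite{GP}. Let
$\chi_i(x)=\max(0,\min(1,2-(\lev x)/i))$ for $i\ge1$. For $d\ge0$,
\[
\sum_{\lev y-\lev x=d}(\chi_i(x)-\chi_i(y))^2=O(d^2/i).
\]
By \eqref{var} and Proposition~\ref{loc}, the variance of
$\sum_{x\in X}\chi_i(x)$ is therefore $O(1/i)$. For large $i$ we have
$\chi_i=1$ on $\Lambda$. Hence, almost surely along a subsequence,
\[
\#(X\cap\Lambda)=\lim_{i\to\infty}
\Big(\sum_{x\in\LL}\chi_i(x)K(x,x)-\sum_{y\in Y}\chi_i(y)\Big).
\]
The permutations of a finite set $\Lambda$ fix $Y$ and act transitively on
the $n$-subsets of $\Lambda$. So the last assertion follows from \eqref{qi}.
\end{proof}

By \eqref{count}, almost every configuration has infinitely many occupied and
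infinitely many vacant sites. By quasi-invariance, every pattern on a finite
set of sites thus has positive probability. For distinct $y_1,\dots,y_n$, the
{\em reduced Palm measure} $M_{y_1,\dots,y_n}$ is the law of
$X\setminus\{y_1,\dots,y_n\}$ given $\{y_1,\dots,y_n\}\subset X$. For $n=0$
it is $M$.

\begin{Theorem}[Palm measures]\label{palm}
Let $n\ge0$, let $(\alpha',\beta',\gamma q^{-n},\delta q^{-n})$ be
admissible, and let $M'$ be the corresponding $q$--$zw$ measure. Put
\[
g(x)=\frac{(\alpha x,\beta x)_\infty}{(\alpha'x,\beta'x)_\infty}
\prod_{i=1}^n(1-x/y_i)^2 .
\]
Then $Z=\int\Psi_g\,dM'$ is positive and finite, and
$M_{y_1,\dots,y_n}=Z^{-1}\Psi_g\,M'$.
\end{Theorem}

\begin{proof}
Write $Y=\{y_1,\dots,y_n\}$, and let primes refer to the parameters of $M'$.
By \eqref{qp}, $w(x)\prod_i(x^{-1}-y_i^{-1})^2$ is a constant multiple of
$g(x)w'(x)$. Also $q^{N-n}/(\gamma q^{-n}x)=q^N/\gamma x$. So \eqref{muN}
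gives constants $c_N>0$ such that
\[
\int_{\Omega_m\cap\{Y\subset X\}}\chi(X\setminus Y)\,d\mu_N
=c_N\int_{\Omega_m}\chi\,\Psi_g\,d\mu'_{N-n}
\]
for all $m\le\min_i\lev y_i$ and all continuous $\chi$. Both integrals
converge as $N\to\infty$, by \eqref{conv}. For $\chi=1$ and $m$ sufficiently
negative, both limits are positive. Hence $c_N$ has a positive finite limit
$c$. The identity therefore holds with $M$, $M'$ and $c$ in place of $\mu_N$,
$\mu'_{N-n}$ and $c_N$. Letting $m\to-\infty$ proves the theorem.
\end{proof}

\begin{Theorem}[Classification of the $q$--$zw$ measures]\label{class}
Let $M=M^{\alpha,\beta,\gamma,\delta}$ and
$M'=M^{\alpha',\beta',\gamma',\delta'}$ be $q$--$zw$ measures on the same
lattice $\LL$. They are equivalent if $\{\gamma,\delta\}=\{\gamma',\delta'\}$,
and mutually singular otherwise.
\end{Theorem}

\begin{proof}
The first statement is the case $n=0$ of Theorem~\ref{palm}, since $K$ is
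symmetric in $\gamma,\delta$ by \eqref{Fp}. Assume now that
$\{\gamma,\delta\}\ne\{\gamma',\delta'\}$, and put $g=w'/w$.

We first show that $g$ is not asymptotically constant near the origin. By
\eqref{qp}, as $m\to\infty$,
\[
g(\zeta q^m)=\Big(\frac{\gamma'\delta'}{\gamma\delta}\Big)^m
\frac{\theta(\gamma\zeta,\delta\zeta)}{\theta(\gamma'\zeta,\delta'\zeta)}
\,\big(1+O(q^m)\big).
\]
If $\gamma'\delta'\ne\gamma\delta$, then $g(\zeta_+q^{m+1})/g(\zeta_+q^m)$ has
a limit different from $1$. If $\gamma'\delta'=\gamma\delta$, then
$g(\zeta_-q^m)/g(\zeta_+q^m)\to r(\gamma')/r(\gamma)$, where
\[
r(z)=\frac{\theta(z\zeta_+,\gamma\delta\zeta_+/z)}
{\theta(z\zeta_-,\gamma\delta\zeta_-/z)} .
\]
We have $r(qz)=r(z)$. The zeros of $r$ are positive and its poles are
negative, so $r$ is an elliptic function of order two. Modulo $q^{\mathbb Z}$,
its poles have product $\gamma\delta$, so the solutions of $r(z)=r(\gamma)$
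are $\gamma$ and $\delta$. Thus $r(\gamma')=r(\gamma)$ would imply
$\{\gamma',\delta'\}=\{\gamma q^i,\delta q^{-i}\}$ for some integer $i$.
The middle condition in \eqref{adm}, applied to both pairs, forces $i=0$,
contrary to our assumption. In either case, there is $\eta>0$ such that, for
all large $m$, the function $\log g$ oscillates by at least $2\eta$ on the
four sites of levels $m$ and $m+1$.

Let $\rho\ge0$ be the density of the part of $M'$ which is absolutely
continuous with respect to $M$. We must show that $\rho=0$ almost everywhere.
Transpositions preserve $M$-null sets, so they respect the Lebesgue
decomposition. Comparing \eqref{qi} for $M$ and $M'$ therefore gives
\begin{equation}\label{rho}
\rho(\tau_{xx'}X)=\frac{g(x')}{g(x)}\,\rho(X)
\qquad\text{for $M$-almost all }X\in B_{xx'}.
\end{equation}
We now argue as in the usual proof of the Hewitt--Savage zero--one law, using
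transpositions near the origin. Fix an integer $T\ge1$, put $k=2T+2$, and for
$m\ge0$ let
\begin{gather*}
\Lambda_m=\{x:m\le\lev x<m+k\},\\
E_m=\{X:|\NN_m-m|\le T,\ |\NN_{m+k}-m-k|\le T\}.
\end{gather*}
By \eqref{count}, $M(E_m)\ge1-C/T^2$, with $C$ independent of $m$ and $T$.

If $X\in E_m$, then between $2$ and $2k-2$ of the $2k$ sites of $\Lambda_m$
are occupied. For large $m$ there are therefore an occupied site $x$ and a
vacant site $x'$ in $\Lambda_m$ with $|\log g(x')-\log g(x)|\ge\eta$.
Otherwise $\log g$ would oscillate by less than $2\eta$ on $\Lambda_m$. Put
$t=\rho/(1+\rho)\in[0,1)$. By \eqref{rho}, for this pair of sites,
$|t(\tau X)-t(X)|\ge(1-e^{-\eta})\,t(X)(1-t(X))$. Consequently
\begin{equation}\label{key}
(1-e^{-\eta})\int_{E_m}t(1-t)\,dM
\le\sum_{\substack{x,x'\in\Lambda_m\\x\ne x'}}\,
\int_{E_m\cap B_{xx'}}|t\circ\tau_{xx'}-t|\,dM.
\end{equation}

Next we claim that $R_{xx'}\asymp1$ on $E_m\cap B_{xx'}$ for
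$x,x'\in\Lambda_m$, with constants depending on $T$ but not on $m$. For the
$\NN_m$ points $y\in X$ with $\lev y<m$, write
\[
\frac{1-y/x'}{1-y/x}=\frac x{x'}\cdot\frac{1-x'/y}{1-x/y}.
\]
Apart from the powers of $x/x'$, the product in \eqref{R} is then built from
factors $1-z$, where $z\ne1$ runs over subsets of finitely many fixed
geometric sequences tending to $0$. Such products are bounded above and
below. By \eqref{wsize}, $w(x)\asymp x^{2m}q^{-m^2}(\gamma\delta)^m$ on
$\Lambda_m$. Hence $R_{xx'}\asymp|x'/x|^{2(m-\NN_m)}\asymp1$, as claimed. Say
$R_{xx'}\ge1/C_T$.

Given $\varepsilon>0$, choose a function $t_0$ which depends on finitely many
sites and satisfies $\int|t-t_0|\,dM<\varepsilon$. For large $m$ it is
invariant under all transpositions in $\Lambda_m$. By \eqref{qi},
\[
\int_{E_m\cap B_{xx'}}|t-t_0|\circ\tau_{xx'}\,dM\le C_T\,\varepsilon,
\]
so each term on the right of \eqref{key} is at most $(1+C_T)\varepsilon$.
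It follows that
\[
\int t(1-t)\,dM\le\frac C{T^2}+\frac{4k^2(1+C_T)\,\varepsilon}{1-e^{-\eta}}.
\]
Let $\varepsilon\to0$ and then $T\to\infty$. Since $t<1$, we conclude that
$t=0$, and so $\rho=0$, almost everywhere.
\end{proof}

\begin{Remark}\rm
We single out two special cases.
\begin{enumerate}
\item By \eqref{qp}, the elliptic tail process is determined by the pair
$(\gamma,\delta)$ up to a common factor in $q^{\mathbb Z}$ at best.
Theorem~\ref{class} separates the measures more finely: for instance,
$M^{\alpha,\beta,\gamma,\delta}$ and $M^{\alpha,\beta,\gamma/q,\delta/q}$ are
mutually singular.
\item Taking $(\alpha',\beta')=(\alpha,\beta)$ in Theorem~\ref{palm}, and
applying Theorem~\ref{class}, we see that reduced Palm measures of $M$ of
different orders are mutually singular.
\end{enumerate}
\end{Remark}

\begin{appendix}
\section{}\label{secnull}

The matrix $F$ of Theorem~\ref{mi} is not a right-inverse of $G$. Explicit
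null vectors come from a second family of zeros of the product side of
\eqref{S}, namely those of $\theta(ac\zeta_-\zeta_+)$. Let
$c=q^{-l}/\gamma\zeta_-\zeta_+$, with the integer $l$ so large that
$|c|\ge|\delta|$, and put
\[
v(x)=\sqrt{w(x)}\;\theta(\delta x)/(cx)_\infty .
\]
This function is finite and non-zero at every point of $\LL$. By \eqref{size},
$|v(\zeta q^m)|^2$ is $O(|q\gamma/\delta|^m)$ for $m\ge0$ and
$O((A/q)^{|m|})$ for $m\le0$. So $v\in\ell^2(\LL)$. By \eqref{flip} and
Proposition~\ref{bailey},
\[
\sum_{x\in\LL}u_k(x)v(x)=\gamma^kq^{-\binom{k+1}2}S(\gamma q^{-k},c)=0
\qquad(k\ge0),
\]
because $\gamma q^{-k}c\,\zeta_-\zeta_+\in q^{\mathbb Z}$. In view of
\eqref{pu}, the relation \eqref{inv2} thus holds with
$b_x=\sqrt{w(x)}\,v(x)$ and $a_n=0$ for all $n$. Passing from it to
\eqref{inv1} would give $v=0$, which is false. The correct conclusion,
by Theorem~\ref{proj}, is $Kv=0$.
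\end{appendix}

\end{document}
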